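\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\noindent{\Large\bf Optimal multipliers in infinite order decoupling of random chaoses}

\medskip\hrule\medskip
\noindent{\small We find all sequences of multipliers for which the lower and
the upper decoupling inequalities for nonhomogeneous random polynomials hold in
every Banach space. Up to an absolute factor, each answer is a bound on the sum
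of one series. The random signs in the lower inequality can be removed exactly
when the convex function used for the comparison has doubling second
differences.}
\medskip\hrule\medskip
\noindent{\small{\bf KEY WORDS}: decoupling, random chaos, tetrahedral chaos,
polarization, convex order, K-convexity, uniform convexity.}
\medskip\hrule

{\small\tableofcontents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Decoupling compares a polynomial $Q_k=L_k(X,\dots,X)$ in independent random
variables with $\oQ_k=L_k(X^1,\dots,X^k)$, where $L_k$ is a diagonal-free
$k$-linear map into a Banach space and the $X^j$ are independent copies of $X$
\cite{MT,Kw,dlP}. For symmetric maps and symmetric variables, Kwapie\'n
\cite{Kw} proved that $\oQ_k$ is dominated by $(k^k/k!)Q_k$, and $Q_k$ by
$k^k\oQ_k$, in the sense of even convex functions. For arbitrary variables the
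first constant is replaced by $\sigma_k/k!$, where
\[
\sigma_k=\sum_{m=1}^k\binom km m^k
\]
(see the proof of \cite[Theorem 2.1]{PMS}). Better constants are known for
stable variables \cite{dA,Kw} and in spaces of finite cotype \cite{CMS}. In
these results the degree is fixed.

Szulga \cite{Sz} proposed to compare all degrees at once, with no constant in
front and with a multiplier $c_k$ attached to the term of degree $k$. His main
result \cite[Theorem 3.5]{Sz} is the lower inequality
\[
\Big\|x+\sum_k w_k\oQ_k\Big\|_\varphi\le
\Big\|x+\sum_k w_kc_kQ_k\Big\|_\varphi,\qquad
c_k=\frac{(2c_\varphi k)^k}{k!}.
\]
Here the $w_k$ are independent random signs, and some power $\varphi^a$, $a<1$,
of the Orlicz function must be convex. The proof gives a constant
$c_\varphi\ge e$, so that $\lim c_k^{1/k}\ge 2e^2$, and $c_\varphi$ blows up as
$\varphi$ approaches a linear function. The inequality is \emph{robust}: it
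holds in every Banach space. The existence of a robust upper inequality was left
open.

We determine all multipliers in both robust inequalities. They do not depend on
$\varphi$, and they work for every convex function, without integrability
assumptions. The exact description is a deterministic polarization inequality,
and it leads to a simple test:
\begin{equation}\label{test}
\sum_k\frac{\kappa_k}{c_k}\le1
\quad\Longrightarrow\quad\text{decoupling with multipliers }c_k
\quad\Longrightarrow\quad\sum_k\frac{\kappa_k}{c_k}\le1800 .
\end{equation}
The weights are as follows, with $\beta=3.591\ldots$ the root of
$\beta\log\beta=1+\beta$.
\[
\begin{array}{ll}
\text{lower inequality, arbitrary variables:}&
 \kappa_k=\sigma_k/k!\asymp\beta^k/\sqrt k,\\
\text{lower inequality, symmetric variables:}&
 \kappa_k=k^k/k!\asymp e^k/\sqrt k,\\
\text{upper inequality, symmetric variables:}&\kappa_k=k^k.
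\end{array}
\]
The first implication in \eqref{test} can also be obtained from the inequalities
of fixed degree by convexity. The substance is the second: the costs of
different degrees add up. In particular, no constant multiple of the classical
constants $\kappa_k$ works in infinite order.

For each symmetric integrable law we also find the optimal multipliers up to an
exponential factor. Rademacher and Gaussian chaoses satisfy the robust upper
inequality with $c_k=5^k\sqrt{k!}$. No nonzero law satisfies it with $c_k=c^k$,
even for tetrahedral chaoses, where the real $L^2$ constant is $1$.

Finally, we decide when the signs $w_k$ can be dropped. The last sentence of
\cite[Theorem 3.5]{Sz} says that symmetry of the variables is enough. This is so
on the decoupled side, but not on the coupled side. For a given convex function
there is a dichotomy: either no multipliers work without signs, or exponential
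ones do, and a two-point doubling condition tells which. If a constant in front
is allowed, the condition becomes K-convexity.

Section 2 contains the notation and the deterministic estimates. The robust
inequalities are treated in Section 3, and the removal of signs in Section 4.
Section 5 records an extension and what remains open.

\section{RANDOM POLYNOMIALS AND MULTIPLIERS}

\subsection{Notation}
Let $[n]=\{1,\dots,n\}$. Throughout, $X=(X_i)_{i\le n}$ has independent real
coordinates, and $X^1,X^2,\dots$ are independent copies of $X$. The Rademacher
sequences $(w_k)$ and $(\eps_j)$ are independent of each other and of everything
else. Products of vectors are taken coordinatewise.

Let $E$ be a real Banach space, and let $f_k:[n]^k\to E$, $1\le k\le N$, vanish
whenever two arguments coincide. Put
\[
L_k(z^1,\dots,z^k)=\sum_{i\in[n]^k}f_k(i)z^1_{i_1}\cdots z^k_{i_k},\qquad
Q_k=L_k(X,\dots,X),\qquad \oQ_k=L_k(X^1,\dots,X^k).
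\]
We call $f=(f_k)$ \emph{symmetric} if each $f_k$ is invariant under
permutations of its arguments, and \emph{tetrahedral} if each $f_k$ is supported
on $i_1<\dots<i_k$.

Let $\Delta_N=\{a\in\R_+^N:\sum a_j=1\}$, and let $v_m=1_{[m]}/m$. For a
$k$-homogeneous polynomial $p$ on $\R^N$, $k\le N$, denote by $[p]$ the
coefficient of $a_1\cdots a_k$. The polarization formulas read
\begin{equation}\label{pol}
[p]=\sum_{\alpha\subset[k]}(-1)^{k-|\alpha|}p(1_\alpha),\qquad
[p]\,a_1\cdots a_k=\E\,\eps_1\cdots\eps_k\,p(\eps a).
\end{equation}
We shall apply them to
\[
P_k(a)=L_k(Z,\dots,Z),\qquad Z=\sum_{j\le N}a_jX^j .
\]
If $f_k$ is symmetric, then $[P_k]=k!\,\oQ_k$.

\subsection{Lower and upper inequalities}
The letter $\Phi$ stands for a convex function $E\to[0,\infty)$, and $(c_k)$ for
a sequence of positive numbers. We study the inequalities
\begin{align}
\E\Phi\Big(x+\sum w_k\oQ_k\Big)&\le\E\Phi\Big(x+\sum w_kc_kQ_k\Big),
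 \tag{L}\label{L}\\
\E\Phi\Big(x+\sum \oQ_k\Big)&\le\E\Phi\Big(x+\sum c_kQ_k\Big),
 \tag{L$_0$}\label{L0}\\
\E\Phi\Big(x+\sum Q_k\Big)&\le\E\Phi\Big(x+\sum c_k\oQ_k\Big).
 \tag{U}\label{U}
\end{align}
Each is required for all $n$, $N$, $x\in E$ and $f$. In \eqref{L} and
\eqref{L0}, $f$ is always symmetric. Expectations may be infinite.

Write $U\preceq V$ if $\E\Phi(U)\le\E\Phi(V)$ for every $\Phi$. If the $X_i$ are
symmetric, then the joint law of $(\oQ_k)$ is invariant under changes of signs,
as one sees by changing the signs of the $X^j$. The next lemma uses a familiar
device of decoupling theory, the random choice of one copy of each variable.

\begin{lemma}\label{mix}
Let $a\in\Delta_N$ and $t_k\in\R$. Then $\sum t_kP_k(a)\preceq\sum t_kQ_k$. If
the $X_i$ are symmetric, this remains true after any change of signs of the
$a_j$, and also
\[
\sum t_k\,a_1\cdots a_k\,Q_k\preceq\sum t_k\oQ_k .
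\]
\end{lemma}
\begin{proof}
Let $J_1,\dots,J_n$ be independent of each other and of the $X^j$, with
$\Prob(J_i=j)=a_j$. The vector $Y=(X_i^{J_i})_i$ has the law of $X$ and is
independent of $J$. Since $f_k$ vanishes on diagonals, the average of
$L_k(Y,\dots,Y)$ over $J$, with the $X^j$ fixed, is $P_k(a)$. Jensen's
inequality gives the first assertion. For symmetric variables, signs of the
$a_j$ are absorbed by the $X^j$.

For the last assertion, fix $J$ and average over the signs of the entries
$X_i^j$, $j\ne J_i$. This turns $\oQ_k$ into
$L_k(Y1_{\{J=1\}},\dots,Y1_{\{J=k\}})$. Now average over $J$ with $Y$ fixed. The
result is $a_1\cdots a_kL_k(Y,\dots,Y)$, and Jensen's inequality applies to both
averages.
\end{proof}

\subsection{Simultaneous polarization}
{\bf Definition.} Let $\cP$ be the set of nonnegative sequences $(b_k)$ such that
\begin{equation}\label{class}
\sum_{k=1}^Nb_k\,|[p_k]|\le\max_{a\in\Delta_N}\sum_{k=1}^N|p_k(a)|
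\end{equation}
for all $N$ and all real $k$-homogeneous polynomials $p_k$ on $\R^N$. Let
$\cM\supset\cP$ be the set of those for which \eqref{class} holds for monomials
$p_k=\lambda_ka_1\cdots a_k$.

\medskip
For a single degree, \eqref{class} concerns the positive polarization constant
of $\ell^1$, studied by Janson \cite{Jan}.

\begin{lemma}\label{dual}
Fix $N$. If $b\in\cP$, there is a finitely valued random element $(a,\theta)$ of
$\Delta_N\times\{\pm1\}^N$ such that $b_k[p]=\E\,\theta_kp(a)$ for all $k\le N$
and all $k$-homogeneous $p$. If $b\in\cM$, there is one such that
$b_k=\E\,\theta_ka_1\cdots a_k$ for all $k\le N$.
\end{lemma}
\begin{proof}
The functionals $(p_k)\mapsto\sum\theta_kp_k(a)$ form a compact subset of a
finite dimensional space. By \eqref{class}, the functional
$(p_k)\mapsto\sum b_k[p_k]$ cannot be strictly separated from this set. So it
lies in its convex hull. For $\cM$, restrict all functionals to monomials.
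\end{proof}

To obtain necessary conditions we need polynomials which are nearly extremal in
each degree, and whose absolute values have a bounded sum.

\begin{lemma}\label{pi}
There are symmetric $k$-homogeneous polynomials $\pi_{k,m}$, $1\le m\le k$, in
$a_1,\dots,a_k$, nonnegative on $\R_+^k$, such that
\[
[\pi_{k,m}]=(-1)^{k-m}\binom kmm^k,\qquad \pi_{k,k}=k^ka_1\cdots a_k,
\]
and such that $G_k=\sum_{m\ge k/2}\pi_{k,m}$ satisfies
\begin{equation}\label{overlap}
\sum_{k=1}^{N-1}(k+1)\,a_{k+1}\,G_k(a_1,\dots,a_k)\le120,\qquad a\in\Delta_N .
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_r$ be the elementary symmetric polynomial of degree $r$ in $k$
variables. The matrix $\chi_r(v_m)=\binom mrm^{-r}$, $1\le r,m\le k$, is
triangular and invertible. Hence the span of the $\chi_r\chi_1^{k-r}$ has a basis
$(\pi_{k,m})_m$ with $\pi_{k,m}(v_l)=\delta_{lm}$. This gives the formula for
$\pi_{k,k}$, and \eqref{pol} gives $[\pi_{k,m}]$.

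Nonnegativity follows from a classical extremal argument (cf.\ \cite{Ho}). On
$\Delta_k$, the function $\pi_{k,m}$ is a linear combination of the $\chi_r$.
Choose a minimum point with the smallest support. If two positive coordinates
$a_i,a_j$ vary with their sum fixed, the function has the form $A+Ba_ia_j$.
Minimality of the support forces $B<0$, and then $a_i=a_j$. So the minimum is
attained at some $v_l$, and it is nonnegative.

On $\Delta_k$ we have $\chi_r=\sum_m\chi_r(v_m)\pi_{k,m}$. With $r=1$ this gives
$G_k\le1$. Now take $r=\lceil k/2\rceil$. For $m\ge r$ we have
$r!\chi_r(v_m)\ge r!/r^r\ge e^{-r}$, whence $G_k\le e^rr!\chi_r$. The number
$r!\chi_r(a)$ is the probability that $r$ independent samples from the law $a$
are distinct. In that event at least $r/2$ of them exceed $k/4$. Therefore
\[
G_k(a)\le e^r2^r\eta^{r/2}=(4e^2\eta)^{r/2},\qquad
\eta=\sum_{k/4<j\le k}a_j .
\]
Together with $G_k\le1$, this gives $G_k\le30\eta$ for $k\ge3$. For $k\le2$ the
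same bound holds because $\eta=1$.

Let now $a\in\Delta_N$ and $s_k=a_1+\dots+a_k$. By homogeneity,
$G_k\le30s_k^{k-1}\sum_{k/4<j\le k}a_j$. For $k/4<j\le k$ we have $k+1\le4j$ and
$s_k^{k-1}\le s_k^{j-1}$. So the sum in \eqref{overlap} is at most
\[
120\sum_jja_j\sum_{k<N}(s_{k+1}-s_k)s_k^{j-1}
\le120\sum_jja_j\int_0^1s^{j-1}\,ds=120.\qedhere
\]
\end{proof}

\begin{proposition}\label{series}
For nonnegative sequences $b$,
\begin{align*}
\sum k^kb_k\le1&\ \Longrightarrow\ b\in\cM\ \Longrightarrow\ \sum k^kb_k\le330,\\
\sum\sigma_kb_k\le1&\ \Longrightarrow\ b\in\cP\ \Longrightarrow\
 \sum\sigma_kb_k\le1800 .
\end{align*}
\end{proposition}
\begin{proof}
By \eqref{pol}, $|[p_k]|\le\sigma_k\max_{\Delta_N}|p_k|$, and for monomials
$|[p_k]|=k^k|p_k(v_k)|$. This proves the implications on the left.

Since $(k+1)^{k+1}a_1\cdots a_{k+1}\le e(k+1)a_{k+1}\pi_{k,k}$, Lemma \ref{pi}
gives $\sum k^ka_1\cdots a_k\le1+120e<330$ on $\Delta_N$. Taking
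$\lambda_k=k^k$, we obtain the remaining implication for $\cM$.

For $\cP$, take $p_1=a_1$ and
\[
p_{k+1}=(k+1)a_{k+1}\sum_{m\ge k/2}(-1)^{k-m}\pi_{k,m}.
\]
Then $\sum|p_k|\le121$ on $\Delta_N$. Also $[p_1]=\sigma_1$, and
\[
\sigma_{k+1}=(k+1)\sum_{m=0}^k\binom km(m+1)^k
\le2e^2(k+1)\sum_{m\ge k/2}\binom kmm^k=2e^2[p_{k+1}].
\]
Indeed, the terms with $m\ge k/2$ make up at least half of the first sum, and
for them $(m+1)^k\le e^2m^k$. Hence $\sum\sigma_kb_k\le242e^2<1800$.
\end{proof}

\section{ROBUST DECOUPLING}

To prove necessity we use the spaces $\ell^\infty(\cY;\ell^1_N)$, with $\cY$
finite and norm $\max_{y\in\cY}\sum_{k\le N}|v(y,k)|$. Each embeds isometrically
into some $\ell^\infty_d$. The values of $f_k$ will be supported on the
coordinates $(y,k)$, $y\in\cY$, and we take $x=0$.

\subsection{Lower decoupling}

\begin{theorem}[Lower decoupling]\label{lower}
Put $b_k=1/(k!\,c_k)$.
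\begin{itemize}
\item[\rm(i)] Inequality \eqref{L} holds for all $E$, all $\Phi$ and all
independent variables if and only if $b\in\cP$.
\item[\rm(ii)] It holds for all $E$, all $\Phi$ and all independent symmetric
variables if and only if $b\in\cM$.
\end{itemize}
The conditions remain necessary if \eqref{L} is assumed only for bounded i.i.d.\
variables, the spaces $\ell^\infty_d$, and $\Phi=\varphi(\|\cdot\|)$ with one
strictly increasing convex $\varphi$.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} In case (i), Lemma \ref{dual} gives a finitely valued
$(a,\theta)$, which we take independent of everything else, such that
\[
\oQ_k=c_kb_k[P_k]=c_k\,\E_{a,\theta}\,\theta_kP_k(a),\qquad k\le N .
\]
In case (ii), Lemma \ref{dual} and \eqref{pol} give the same formula with $a$
replaced by $\eps a$ and $\theta_k$ by $\theta_k\eps_1\cdots\eps_k$. By Jensen's
inequality,
\[
\E\Phi\Big(x+\sum w_k\oQ_k\Big)\le
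\E_{a,\theta}\,\E\Phi\Big(x+\sum w_k\theta_kc_kP_k(a)\Big).
\]
The $w_k$ absorb the $\theta_k$, and Lemma \ref{mix} gives \eqref{L}.

\emph{Necessity.} Fix polynomials $p_1,\dots,p_N$ as in \eqref{class}, monomials
in case (ii). Let $\hat p_k$ be their symmetric multilinear forms, and let
$\Lambda$ be the right side of \eqref{class}. Let the $X_i$ be i.i.d.\ with
$\Prob(X_i\ne0)=\delta\in(0,1)$. Their range is $\{0,1\}$ in case (i). In case
(ii) they are symmetric with range $\{0,\pm1\}$.

Let $\cY$ consist of all $N$-tuples $y=(y^1,\dots,y^N)$ of disjointly supported
vectors in $\R^n$ with entries in that range. With $e_i$ the unit vectors, put
\[
A_yz=\frac1{n\delta}\big(\langle y^j,z\rangle\big)_{j\le N},\qquad
f_k(i)(y,k)=c_k^{-1}\hat p_k(A_ye_{i_1},\dots,A_ye_{i_k})
\]
for distinct $i_1,\dots,i_k$. We let $n\to\infty$ with everything else fixed.
The omitted diagonals contain $O(n^{k-1})$ terms of size $O(n^{-k})$. Thus,
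uniformly in $y$ and in $z^j\in[-1,1]^n$,
\[
L_k(z^1,\dots,z^k)(y,k)=c_k^{-1}\hat p_k(A_yz^1,\dots,A_yz^k)+O(1/n).
\]
In particular, both chaoses in \eqref{L} are bounded uniformly in $n$.

Since the supports are disjoint, $\|A_yX\|_1\le(n\delta)^{-1}\sum|X_i|$ for all
$y$, and the right side tends to $1$ in probability. In case (i) we have
$A_yX\ge0$. In case (ii), $|p_k(a)|$ does not depend on the signs of the $a_j$.
In both cases, therefore, $\|\sum w_kc_kQ_k\|\le\Lambda+o(1)$ in probability.

On the decoupled side, choose $y_i^j=X_i^j$ if $X_i^l=0$ for all
$l\in[N]\setminus\{j\}$, and $y^j_i=0$ otherwise. Then $A_yX^j=t_je_j$, where
$t_j\to(1-\delta)^{N-1}$ in probability. Since
$\hat p_k(e_1,\dots,e_k)=[p_k]/k!$, we get
\[
\Big\|\sum w_k\oQ_k\Big\|\ge(1-\delta)^{N^2}\sum b_k|[p_k]|-o(1).
\]
So \eqref{L} implies
$\varphi\big((1-\delta)^{N^2}\sum b_k|[p_k]|\big)\le\varphi(\Lambda)$. Letting
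$\delta\to0$, we obtain \eqref{class}.
\end{proof}

\begin{cor}\label{corlower}
The test \eqref{test} is valid for \eqref{L}, with $\kappa_k=\sigma_k/k!$ for
arbitrary variables and $\kappa_k=k^k/k!$ for symmetric ones. Some constant
multiple of $(c_k)$ works in \eqref{L} if and only if, respectively,
\[
\sum_k\frac{\beta^k}{\sqrt k\,c_k}<\infty,\qquad
\sum_k\frac{e^k}{\sqrt k\,c_k}<\infty .
\]
For every $\Phi$, Szulga's multipliers work with $c_\varphi$ replaced by
$1+1/e$, and by $1$ for symmetric variables. The multipliers $8^k$ always work.
\end{cor}
\begin{proof}
Combine Theorem \ref{lower} with Proposition \ref{series}. The number
$\sigma_k/k!$ is the coefficient of $z^k$ in $(1+e^z)^k$. Hence it equals
$\beta^k\Prob(\xi_1+\dots+\xi_k=k)$, where the $\xi_j$ are i.i.d.\ with
generating function $(1+\beta^s)/(1+\beta)$ and mean $1$. By the local limit
theorem, $\sigma_k/k!\asymp\beta^k/\sqrt k$. The last assertions follow from
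$\sigma_k\le k^k\sum_j\binom kje^{-j}=k^k(1+1/e)^k$ and $k^k/k!\le e^k$.
\end{proof}

\subsection{Upper decoupling}
To cover tetrahedral chaoses we need a measure on increasing $k$-tuples whose
asymmetry cannot be detected by bounded product functions. It comes from a
version of the local repetition lemma of Feige, Koren and Tennenholtz
\cite{FKT}.

Let $n=mN^M$. Split $[n]$ into $N$ equal intervals, split each of these in the
same way, and continue for $M$ steps. The final intervals, of length $m$, are
called \emph{blocks}. Choose a level uniformly from $\{0,\dots,M-1\}$ and an
interval $I$ uniformly from that level. Let $I_1,\dots,I_N$ be its parts, from
left to right. Given $I$, choose $i_j$ uniformly and independently from $I_j$.
Let $\mu_k$ be the law of the increasing tuple $(i_1,\dots,i_k)$. For
$u\in\R^n$, write $u(J)$ for the mean of $u$ over $J$, and $|u|_*$ for the
maximum of $|u(B)|$ over blocks $B$.

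\begin{lemma}\label{tree}
Let $\eta=\sqrt{N/M}$. For $k\le N$ and $u^1,\dots,u^k\in\R^n$,
\[
\Big|\int u^1_{i_1}\cdots u^k_{i_k}\,d\mu_k-\E_I\prod_{j\le k}u^j(I)\Big|
\le k\eta\prod_{j\le k}|u^j|_* .
\]
\end{lemma}
\begin{proof}
The means of $u$ over the successive intervals containing a uniformly chosen
point form a martingale bounded by $|u|_*$. Orthogonality of its increments
gives $N^{-1}\sum_j\E_I|u(I_j)-u(I)|^2\le|u|_*^2/M$. Hence
$\E_I|u(I_j)-u(I)|\le\eta|u|_*$ for each $j$. The integral equals
$\E_I\prod u^j(I_j)$, and we replace its factors one at a time.
\end{proof}

For i.i.d.\ symmetric integrable variables $X_i$, not identically zero, put
\[
S_k=X_1^1+\dots+X_1^k,\qquad h_k=h_k(\tau)=\int_0^\tau S_k^*(t)\,dt,
\qquad 0<\tau\le1,
\]
where $S_k^*$ is the decreasing rearrangement of $|S_k|$.

\begin{lemma}\label{nec}
Let such variables belong to $L^r$, $1\le r<\infty$. Suppose that \eqref{U}
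holds for $\Phi=\|\cdot\|^r$ in all $\ell_d^\infty$, either for all tetrahedral
$f$ or for all symmetric $f$. Then, for all $N$, $\tau$ and $\lambda_k\ge0$,
\[
\sum_{k\le N}\frac{\lambda_k}{c_k}\le
\max_{a\in\Delta_N}\sum_{k\le N}\lambda_k\Big(\frac{h_N}{h_1}\Big)^ka_1\cdots a_k .
\]
\end{lemma}
\begin{proof}
Let $\cY$ consist of the vectors $y\in\{0,\pm1\}^n$ with at most $\tau m$
nonzero entries in each block. Define the tetrahedral function
\begin{equation}\label{testf}
f_k(i)(y,k)=\gamma_k\,\mu_k(i)\,y_{i_1}\cdots y_{i_k},\qquad
\gamma_k=\lambda_k/(c_kh_1^k).
\end{equation}
Let $m\to\infty$ with $M$ fixed. Empirical quantile functions of an integrable
law converge in $L^1(0,1)$. So for every block $B$, every $k$ and all signs
$\theta_j$,
\begin{equation}\label{lln}
\max_{y\in\cY}\Big(y\sum_{j\le k}\theta_jX^j\Big)(B)\longrightarrow h_k
\quad\text{in probability}.
\end{equation}
We have $Q_k(y,k)=\gamma_k\E_I\prod_j(yX)(I_j)$, and a single $y$ maximizes
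$(yX)(B)$ on all blocks. Consequently
\[
\liminf_m\Big\|\sum Q_k\Big\|_r\ge\sum\gamma_kh_1^k=\sum\lambda_k/c_k .
\]

Let $T_j$ be the largest mean of $|X^j|$ over a block. The $T_j$ are independent
and converge in $L^r$ to $\E|X_1|$. By Lemma \ref{tree},
\begin{equation}\label{approx}
\Big|\oQ_k(y,k)-\gamma_k\E_I\prod_{j\le k}(yX^j)(I)\Big|
\le k\eta\gamma_kT_1\cdots T_k .
\end{equation}
By \eqref{lln}, $\sum_{j\le N}|(yX^j)(I)|\le h_N+o(1)$ in probability, uniformly
in $y$ and $I$. The bound $\|\oQ_k\|\le\gamma_kT_1\cdots T_k$ gives uniform
integrability of the $r$-th powers. Therefore
\[
\limsup_m\Big\|\sum c_k\oQ_k\Big\|_r\le
\max_{a\in\Delta_N}\sum c_k\gamma_kh_N^ka_1\cdots a_k
+\eta\sum kc_k\gamma_k(\E|X_1|)^k .
\]
Apply \eqref{U} and let $M\to\infty$. For the symmetric class, symmetrize $f_k$.
This leaves $Q_k$ unchanged and averages $\oQ_k$ over permutations of
$X^1,\dots,X^k$, so both bounds on $\oQ_k$ persist.
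\end{proof}

\begin{theorem}[Upper decoupling]\label{upper}
Inequality \eqref{U} holds for all $E$, all $\Phi$ and all independent symmetric
variables if and only if $(1/c_k)\in\cM$. Thus \eqref{test} is valid with
$\kappa_k=k^k$. The condition remains necessary if \eqref{U} is assumed only for
one power $\|\cdot\|^r$ in the spaces $\ell^\infty_d$, and only for tetrahedral,
or only for symmetric, $f$.
\end{theorem}
\begin{proof}
If $(1/c_k)\in\cM$, Lemma \ref{dual} gives
$Q_k=\E_{a,\theta}\,\theta_kc_ka_1\cdots a_kQ_k$. Apply Jensen's inequality, the
last part of Lemma \ref{mix}, and the sign invariance of $(\oQ_k)$.

Conversely, use Lemma \ref{nec} with $X_i\in\{0,\pm1\}$ and
$\tau=\delta=\Prob(X_i\ne0)$. Then $h_1=\delta$, and
$h_N\le\delta+\E(|S_N|-1)_+\le\delta+\binom N2\delta^2$. Let $\delta\to0$.
\end{proof}

For symmetric variables, then, $(c_k)$ works in the robust lower inequality
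exactly when $(k!\,c_k)$ works in the robust upper inequality.

\subsection{A prescribed distribution}
Fix a nonzero symmetric integrable law for the $X_i$, and put
\[
l_k=\inf_\tau\frac{k\,h_1(\tau)}{h_k(\tau)},\qquad
u_k=\sup_\tau\frac{k\,h_1(\tau)}{h_k(\tau)} .
\]
Since $h_1\le h_k\le kh_1$, we have $1\le l_k\le u_k\le k$.

\begin{theorem}\label{law}
For this law the following statements are true.
\begin{itemize}
\item[\rm(i)] Inequality \eqref{U} holds for all $E$ and $\Phi$ if
$\sum u_k^k/c_k\le1$, and only if $c_k\ge u_k^k$ for all $k$. The latter
condition is necessary already for tetrahedral, or for symmetric, $f$.
\item[\rm(ii)] Inequality \eqref{L} holds for all $E$ and $\Phi$ if
$\sum k^k/(k!\,l_k^kc_k)\le1$, and only if $c_k\ge l_k^{-k}$ for all $k$.
\end{itemize}
\end{theorem}
\begin{proof}
The sufficiency follows the scheme of \cite{Kw}. By symmetry and the
Hardy--Littlewood--P\'olya majorization theorem,
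$l_kS_k/k\preceq X_1\preceq u_kS_k/k$. The polynomial $L_k(z,\dots,z)$ is affine
in each $z_i$, so the variables can be replaced one at a time. This gives
\[
l_k^kP_k(v_k)\preceq Q_k\preceq u_k^kP_k(v_k).
\]
Also $P_k(v_k)=\E[\oQ_k\mid X^1+\dots+X^k]\preceq\oQ_k$. For symmetric $f$,
\eqref{pol} gives $w_k\oQ_k\preceq(k^k/k!)w_kP_k(v_k)$. Hence
\[
Q_k\preceq u_k^k\oQ_k,\qquad
w_k\oQ_k\preceq\frac{k^k}{k!\,l_k^k}\,w_kQ_k .
\]
To add these relations, suppose that $U_k\preceq\lambda_kV_k$, where
$\lambda_k>0$, $\sum\lambda_k\le1$, and the law of $(V_k)$ is sign invariant.
Then
\[
\E\Phi\Big(\sum U_k\Big)\le
\sum\lambda_k\E\Phi(V_k)+\Big(1-\sum\lambda_k\Big)\Phi(0)
\le\E\Phi\Big(\sum V_k\Big).
\]

For the necessity in (i), apply Lemma \ref{nec} with $r=1$, $N=k$ and only
$\lambda_k\ne0$. It gives $c_k\ge(kh_1/h_k)^k$.

For (ii), use the symmetrization of \eqref{testf} in the single degree $k=N$,
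with $\gamma_k=1$. Given $I$, the variables $\max_y(yX)(I_j)$ are independent,
and they converge to $h_1$ in $L^1$. So $\limsup_m\E\|Q_k\|\le h_1^k$. On the
other hand, by \eqref{lln},
\[
\liminf_m\E\|\oQ_k\|\ge\liminf_m\E\|P_k(v_k)\|\ge(h_k/k)^k .
\]
Thus $c_k\ge(h_k/(kh_1))^k$ for every $\tau$.
\end{proof}

By the law of large numbers, $u_k\ge k\E|X_1|/\E|S_k|\to\infty$. So \emph{no
such law satisfies the robust upper inequality with exponential multipliers, even
for tetrahedral chaoses}. For $\alpha$-stable laws, $1<\alpha\le2$, we have
$l_k=u_k=k^{1-1/\alpha}$. For the Rademacher law, $l_k=1$ (the corresponding
obstruction appears in \cite[Remark 2.4]{CMS}) and
$u_k=k/\E|S_k|\le\sqrt{2k}$. Hence Rademacher and Gaussian chaoses satisfy
\eqref{U} in every Banach space with
\begin{equation}\label{five}
c_k=5^k\sqrt{k!}\,.
\end{equation}

\subsection{Tetrahedral chaoses in a uniformly convex space}
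For symmetric $f$ the factorial in \eqref{five} is already needed on the real
line. For tetrahedral $f$ it is not needed in uniformly convex Banach lattices,
after a renorming \cite[Theorem 3.13]{Sz}. The lattice structure cannot be
dispensed with.

\begin{theorem}
There is a uniformly convex Banach space in which \eqref{U}, for tetrahedral
Rademacher chaoses and $\Phi=\|\cdot\|^2$, forces $c_k\ge\sqrt{k!}$ for all $k$.
\end{theorem}
\begin{proof}
Take $N=k$ and $m=1$ in the construction of $\mu_k$. On the complex space
$H=L^2(\mu_k)$ define a second norm
\[
\|v\|_0=\max_{y\in\{0,\pm1\}^n}
\Big|\int v(i)\,y_{i_1}\cdots y_{i_k}\,d\mu_k\Big|\le\|v\|_H .
\]
Let $F=F_{k,M}$ be the complex interpolation space between these norms, with
parameter $1/2$. Then $\|v\|_0\le\|v\|_F\le\|v\|_0^{1/2}\|v\|_H^{1/2}$. The map
$(u,v)\mapsto(\frac{u+v}2,\frac{u-v}2)$ is a contraction on $\ell_2^\infty$ over
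any normed space, and it has norm $2^{-1/2}$ on $\ell_2^2(H)$. By interpolation,
\[
\Big\|\frac{u+v}2\Big\|_F^4+\Big\|\frac{u-v}2\Big\|_F^4
\le\frac{\|u\|_F^4+\|v\|_F^4}2 .
\]
So the $\ell^4$-sum of all the $F_{k,M}$, viewed as a real space, is uniformly
convex.

Let $f_k(i)=1_{\{i\}}\in F$ on the support of $\mu_k$, and $f_k(i)=0$ elsewhere.
Taking $y=X$, we see that $\|Q_k\|_F\ge1$. Let $V$ be the average of $\oQ_k$ over
all permutations of $X^1,\dots,X^k$. By orthogonality, $\E\|V\|_H^2=1/k!$. By
Lemma \ref{tree}, $\|\oQ_k-V\|_0\le2k\eta$, while $\|\oQ_k-V\|_H\le2$. Thus
\[
\big(\E\|\oQ_k\|_F^2\big)^{1/2}\le(k!)^{-1/2}+2\sqrt{k\eta},
\]
and $\eta\to0$ as $M\to\infty$.
\end{proof}

\section{REMOVAL OF RANDOM SIGNS}

\subsection{Auxiliary definitions and results}
{\bf Definition.} Put $D_x(y)=\frac12\big(\Phi(x+y)+\Phi(x-y)\big)-\Phi(x)$.
Call $\Phi$ \emph{doubling}, with constant $K\ge2$, if
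\[
D_x(2y)\le K\,D_x(y)\qquad\text{for all }x,y .
\]
This is a relative of the engulfing property from the theory of the
Monge--Amp\`ere equation (cf.\ \cite{FM}).

\medskip
Recall that a seminorm is \emph{uniformly non-square}, with constant
$\gamma<1$, if $\|u\pm v\|\le1$ implies $\min(\|u\|,\|v\|)\le\gamma$. A
uniformly non-square space has nontrivial Rademacher type, with exponent and
constant depending only on $\gamma$.

\begin{lemma}\label{square}
Let $\rho$ be an even convex doubling function on a vector space, with
$\rho(0)=0$. For each $\lambda>0$, the seminorm with unit ball
$\{\rho\le\lambda\}$ is uniformly non-square, with a constant depending only
on $K$.
\end{lemma}
\begin{proof}
Let $\delta=1/(K+2)$ and $\rho(u\pm v)\le\lambda$, so that $\rho(u)\le\lambda$.
If both $\rho(u)$ and $\rho(v)$ exceed $(1-\delta)\lambda$, then
\[
(1-2\delta)\lambda<\rho(2v)-\rho(u)
\le\frac{\rho(u+2v)+\rho(u-2v)}2-\rho(u)\le K\delta\lambda ,
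\]
which is false. So one of $u,v$, call it $z$, has
$\rho(z)\le(1-\delta)\lambda$. Doubling at the origin gives
$\rho(2z)\le K\rho(z)$. By convexity,
$\rho((1+\delta/K)z)\le(1+\delta)\rho(z)\le\lambda$.
\end{proof}

We use the following theorem of Pisier \cite{Pi}. \emph{Let $Y$ be a Banach
space of nontrivial type, and let $\Pi_1,\dots,\Pi_n$ be commuting contractive
projections on $Y$. Then $T_z=\prod_i(\Pi_i+e^{-z}(\mathrm{Id}-\Pi_i))$, acting
on the complexification, is bounded in a sector $|\arg z|<\phi$. The angle and
the bound depend only on $Y$.}

Write $T_z=\sum_ke^{-kz}R_k$. Integrating $e^{kz}T_z$ over a vertical segment of
length $2\pi$ inside the sector, we get
\begin{equation}\label{pisier}
\|R_k\|\le C^k,\qquad C=C(Y).
\end{equation}
One $C$ serves all uniformly non-square spaces with a given constant, because an
$\ell^2$-sum of such spaces has nontrivial type. Pisier also proved that
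nontrivial type is equivalent to K-convexity, that is, to the uniform
boundedness of the Rademacher projections on $L^r(E)$, $1<r<\infty$.

\subsection{The doubling criterion}

\begin{theorem}[Lower decoupling without signs]\label{nosigns}
For a convex function $\Phi:E\to[0,\infty)$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] Rademacher chaoses satisfy \eqref{L0} with some multipliers.
\item[\rm(b)] $\Phi$ is doubling.
\item[\rm(c)] For some $c$, chaoses in arbitrary independent mean zero variables
satisfy \eqref{L0} with $c_k=c^k$.
\item[\rm(d)] For some $c$, Rademacher and Gaussian chaoses satisfy \eqref{L0}
with $c_k=c^k/\sqrt{k!}$.
\end{itemize}
In {\rm(c)} and {\rm(d)}, $c$ can be chosen to depend only on $K$.
\end{theorem}
\begin{proof}
Each of (c) and (d) implies (a).

(a)$\Rightarrow$(b). Let $W=X_1+\dots+X_n$, where $n$ is odd and
$\E|W|\ge2c_1$. Given $x$ and $y$, the Walsh expansion provides a symmetric $f$
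with $\sum c_kQ_k=y\,\mathrm{sgn}\,W$. Then
\[
Q_1=\frac{\E|W|}{c_1n}\,Wy .
\]
Since $\E[\sum\oQ_k\mid X^1]=\oQ_1$, inequality \eqref{L0} gives
$\E D_x(Q_1)\le D_x(y)$. The function $D_x(ty)$ is nonnegative and nondecreasing
in $|t|$, and $|W|=n$ with probability $2^{1-n}$. Hence
$2^{1-n}D_x(2y)\le D_x(y)$.

(b)$\Rightarrow$(c). We prove more: if mean zero variables satisfy \eqref{L} for
all convex functions with multipliers $d_k$, then they satisfy \eqref{L0} for
$\Phi$ whenever
\begin{equation}\label{big}
c_k\ge2K^2(2C)^kd_k,\qquad C=C(K).
\end{equation}
By Corollary \ref{corlower}, we can always take $d_k=8^k$.

We may assume that $\dim E<\infty$. Let $x^*$ be a subgradient of $\Phi$ at $x$,
and put $\Psi(y)=\Phi(x+y)-\Phi(x)-x^*(y)\ge0$. By convexity,
$\Psi(5y/2)\ge2\Psi(y/2)$ and $\Psi(-3y/2)\ge\Psi(-y)$. So
\[
\Psi(-y)\le2D_{x+y/2}(2y)\le2K^2D_{x+y/2}(y/2)\le K^2\Psi(y).
\]
As $2D_x(y)=\Psi(y)+\Psi(-y)$, it follows that
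\begin{equation}\label{bregman}
K^{-2}D_x\le\Psi\le2D_x .
\end{equation}

Put $\rho(U)=\E D_x(U)$ and $V=\sum c_kQ_k$. We may assume that
$\E\Phi(x+V)<\infty$, and then $\rho(V)<\infty$. Let $Y$ consist of the
$E$-valued polynomials $U$ in $X$, affine in each $X_i$, with $\rho(U)<\infty$.
It is a vector space, by doubling. The function $\rho$ is even, convex and
doubling on $Y$, because
\[
\tfrac12\big(D_x(u+v)+D_x(u-v)\big)-D_x(u)
=\tfrac12\big(D_{x+u}(v)+D_{x-u}(v)\big).
\]
For $\lambda>\rho(V)$, give $Y$ the seminorm of Lemma \ref{square} and divide by
its kernel. Let $\Pi_i$ be integration with respect to $X_i$. These are commuting
projections, contractive by Jensen's inequality, and $R_kV=c_kQ_k$. By
\eqref{pisier}, $\rho(C^{-k}c_kQ_k)\le\lambda$. Since $C$ does not depend on
$\lambda$,
\[
\rho(C^{-k}c_kQ_k)\le\rho(V).
\]
Inequality \eqref{L}, for the even function $D_x$ and a single degree, gives
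$\rho(t\oQ_k)\le\rho(td_kQ_k)$ for all $t$. Using convexity, \eqref{big} and
\eqref{bregman}, we obtain
\begin{align*}
\E\Psi\Big(\sum\oQ_k\Big)&\le K^{-2}\rho\Big(2K^2\sum\oQ_k\Big)
\le K^{-2}\sum2^{-k}\rho\big(2^{k+1}K^2d_kQ_k\big)\\
&\le K^{-2}\rho(V)\le\E\Psi(V).
\end{align*}
Both chaoses have mean zero, so this is \eqref{L0}.

(b)$\Rightarrow$(d). For Gaussian variables, Theorem \ref{law} allows
$d_k=2^kk^{k/2}/k!\le(2\sqrt e)^k/\sqrt{k!}$ in \eqref{big}. To pass to
Rademacher variables, let $g$ be standard Gaussian and let
$B=K\,\E\max(1,|g|)^{\log_2K}$. Doubling gives $\E D_x(gy)\le BD_x(y)$.
Hence, by convexity, for all $x$ and $y$,
\[
\E\Phi(x+gy/B)\le\E\Phi(x+\eps_1y)\le\E\Phi\big(x+\sqrt{\pi/2}\,gy\big).
\]
Replace the variables one at a time, as in the slicing lemma of \cite{Sz}. Use
the right inequality on the decoupled side and the left one on the coupled
side. The multipliers change by the factor $(B\sqrt{\pi/2})^k$.
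\end{proof}

For example, let $E=\ell_2^\infty$ and $\Phi=\varphi(\|\cdot\|)$, with $\varphi$
strictly increasing. Then $D_{e_1}(e_2)=0<D_{e_1}(2e_2)$. So the signs in
\cite[Theorem 3.5]{Sz} cannot be omitted there, whatever the multipliers.

\subsection{Geometry of the space}
In this subsection $1<r<\infty$.

\begin{theorem}\label{Kconvex}
A Banach space is K-convex if and only if, for some $A$ and $(c_k)$, all
Rademacher chaoses with symmetric $f$ satisfy
\[
\Big\|x+\sum\oQ_k\Big\|_r\le A\,\Big\|x+\sum c_kQ_k\Big\|_r .
\]
In that case the inequality holds, with $A=2$ and $c_k=c^k$, for all independent
mean zero variables in $L^r$.
\end{theorem}
\begin{proof}
With $x=0$, conditioning on $X^1$ gives $\|Q_1\|_r\le A\|\sum c_kQ_k\|_r$. So the
Rademacher projections have norm at most $2Ac_1$.

Conversely, if $E$ is K-convex, then $L^r(E)$ has nontrivial type. Put
$V=x+\sum c^kQ_k$. Then $\|x\|\le\|V\|_r$. Corollary \ref{corlower} and
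\eqref{pisier} give $\|\oQ_k\|_r\le8^k\|Q_k\|_r\le(8C/c)^k\|V\|_r$. Take
$c=16C$.
\end{proof}

\begin{proposition}\label{tensor}
If $\|\cdot\|^r$ is doubling, then $E$ is superreflexive. In the other
direction, suppose that there are a K-convex space $F$ and $m$-linear maps
$B_m:E^m\to F$, $m\ge1$, with $\|B_m(x_1,\dots,x_m)\|=\prod\|x_j\|$. Then
$\|\cdot\|^r$ is doubling on $E$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{square}, since uniformly non-square
spaces are superreflexive \cite{Jam}.

For the second, let $C$ be the constant in \eqref{pisier} for $L^r(F)$. Fix
$x,y\in E$ and expand into homogeneous parts:
\[
V=B_m(x+\eps_1y,\dots,x+\eps_my)=\sum_{k\ge0}V_k(\eps).
\]
Then $\|V_k(\eps)\|_r\le C^k\|V\|_r$. Realize $\eps_j$ as $\mathrm{sgn}\,W_j$,
where the $W_j$ are independent sums of $n$ new Rademacher variables, $n$ is odd
and $\E|W_j|\ge4C^2$. The linear part of $\eps_j$ in the new variables is
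$\zeta_j=W_j\E|W_j|/n$. So the part of degree $k$ of $V_k(\eps)$ is
$V_k(\zeta)$, and $\|V_k(\zeta)\|_r\le C^{2k}\|V\|_r$. Therefore
\[
\Big\|x+\frac{\zeta_1y}{2C^2}\Big\|_r^m
=\Big\|\sum_k(2C^2)^{-k}V_k(\zeta)\Big\|_r
\le2\|V\|_r=2\|x+\eps_1y\|_r^m .
\]
Take $m$-th roots and let $m\to\infty$. We get
$\E D_x(\zeta_1y/(2C^2))\le D_x(y)$. Since $|\zeta_1|\ge4C^2$ with probability
at least $2^{1-n}$, doubling follows.
\end{proof}

Tensor products provide the maps $B_m$ for $L^q[0,1]$ and for the Schatten
classes $S^q$, $1<q<\infty$. In these spaces, with their usual norms, Theorems
\ref{law} and \ref{nosigns} give
\[
\Big\|x+\sum c^{-k}Q_k\Big\|_r\le\Big\|x+\sum\sqrt{k!}\,\oQ_k\Big\|_r
\le\Big\|x+\sum c^kQ_k\Big\|_r
\]
for Rademacher and Gaussian chaoses with symmetric $f$. This carries the
symmetric part of \cite[Theorem 3.13]{Sz} beyond Banach lattices.

\section{CONCLUDING REMARKS}

\subsection{Non-multiplicative functions}
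Theorem \ref{lower}(i) extends to sums of U-statistics, which are considered in
\cite[Section 5.2]{Sz}. Let the measurable kernels $F_k(i;z_1,\dots,z_k)$ take
values in a separable space, vanish on diagonals, and be invariant under
simultaneous permutations of the $i_j$ and the $z_j$. Put
\[
P_k(a)=\sum_i\sum_{j_1,\dots,j_k\le N}a_{j_1}\cdots a_{j_k}
F_k(i;X_{i_1}^{j_1},\dots,X_{i_k}^{j_k}).
\]
The first part of Lemma \ref{mix} and the identity $[P_k]=k!\,\oQ_k$ hold as
before, and the proof of sufficiency uses nothing else about $P_k$. So, for
continuous convex $\Phi$, the multipliers are the same as for chaoses.

\subsection{Open questions}
We have not tried to optimize the constant $1800$. For a prescribed law, the
necessary and sufficient conditions in Theorem \ref{law}(ii) differ by a factor
of about $e^k$, and we do not close this gap. We also do not determine which
spaces can be renormed so that \eqref{L0} holds. By Proposition \ref{tensor},
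they must be superreflexive.

\medskip\noindent
{\bf Problem.} Does every superreflexive Banach space have an equivalent norm
whose square is doubling?

\end{document}
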